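\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pa}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\End}{\mathcal{E}\mathrm{nd}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\qn}{\mathrm{qn}}
\newcommand{\Fil}{\mathrm{Fil}}
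\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}
\title{A note on Frobenius descent for modules with integrable $p$-connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Shiho states that a lift of relative Frobenius induces an
equivalence between quasi-nilpotent integrable $p$-connections and
quasi-nilpotent integrable connections. We give a short elementary proof.
Locally, the functor is restriction of scalars along a homomorphism from
a ring of differential operators to a matrix algebra, and two calculations
modulo $p$ show that this homomorphism is an isomorphism on associated
graded rings. The proof uses no divided powers, stratifications or flat
descent, and it does not require the base to lift to a $p$-adic formal scheme.
\end{abstract}

\tableofcontents

\section*{Introduction}

Simpson's correspondence \cite{simpson} relates flat bundles on a smooth
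projective complex variety to Higgs bundles. Ogus and Vologodsky found a
counterpart of it for a smooth morphism $X_1 \lra S_1$ in characteristic $p$.
Its local form \cite[2.11]{ov} says that a lift modulo $p^2$ of the relative
Frobenius $X_1 \lra X_1^{(1)}$ identifies quasi-nilpotent Higgs modules on
$X_1^{(1)}$ with quasi-nilpotent integrable connections on $X_1$.
Shiho \cite{shiho} extended this to higher powers of $p$, with
$p$-connections in place of Higgs fields. To a lift $F_{n+1}$ of Frobenius
modulo $p^{n+1}$ he attached the level raising inverse image functor
$$ F_{n+1}^*: \MIC^{(1)}(X_n^{(1)})^{\qn} \lra \MIC(X_n)^{\qn}, $$
and he proved that it is an equivalence when the base lifts to a $p$-adic
formal scheme flat over $\Z_p$ \cite[Theorem 3.1, Corollary 3.2(1)]{shiho}.
In this note we reprove his theorem by elementary algebra, and we remove
the assumption on the base.

Shiho's proof follows Berthelot's Frobenius descent \cite{berthelot}.
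It first translates both categories into stratifications, over the
PD-envelope of the diagonal and over a PD-envelope formed inside a formal
blow-up. It then shows that the map between these envelopes is finite flat,
constructs PD-structures on two fiber products, and applies flat descent
to the module and to its stratification. Stratifications and flat descent
are also the tools of Fersi's logarithmic version \cite{fersi}, and twisted
divided powers are used for the $q$-analogue of Gros, Le Stum and Quir\'os
\cite{glq2}. Ogus \cite{ogus} gave a second proof of the theorem, deducing it
from an equivalence of prismatic topoi. A global variant is due to Xu \cite{xu}.

Our argument runs as follows. In local coordinates, connections are modules
over a ring $\cD$ with generators $\nabla_1,\dots,\nabla_d$, and
$p$-connections are modules over a ring $\cD'$ with generators
$\theta_1,\dots,\theta_d$. Since Frobenius is free of rank $p^d$, the inverse
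image of a $\cD'$-module $\cE$ is $\cE^{p^d}$, on which $\cD$ acts through a
homomorphism
$$ \rho: \cD \lra \Mat_{p^d}(\cD'). $$
Give weight $1$ to $\nabla_i^p$ and to $\theta_i$, and weight $2$ to $p$.
Everything in weight $\leq 1$ can then be calculated modulo $p$. In weight $0$
the map $\rho$ is bijective because a certain matrix is triangular, and in
weight $1$ it sends $\nabla_i^p$ to $-\theta_i$. So $\rho$ is bijective in every
weight. Quasi-nilpotent modules see only the quotients by the filtration,
and a ring has the same modules as its matrix algebra. This gives the theorem.

Several ingredients are old. For $n=1$, identifying a completion of $\cD$ with
a matrix algebra is the method of Ogus--Vologodsky \cite{ov} and of
Gros--Le Stum--Quir\'os \cite{glq1}. In non-negative level, the description of
Frobenius descent as a Morita equivalence is due to Berthelot
\cite{berthelot}, and Dodd \cite[\S 4]{dodd} studies it by passing to
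associated graded rings. The calculation in weight $0$ is the one behind
Cartier descent \cite[5.1]{katz}. The calculation in weight $1$ gives the
linear term of a known formula for the $p$-curvature (see \cite{ov} and
\cite[5.3.1]{ogus}). We include proofs of both. The introductions of
\cite{shiho} and \cite{fersi} point out that the Azumaya algebra method does
not seem to be available modulo $p^n$. Our contribution is to observe that
the above filtration carries the two calculations over to $\Z/p^n\Z$, with no
need for an Azumaya property or for any knowledge of the center.
We have not found this argument in the literature.

Section 1 recalls the definitions and writes the functor in coordinates.
Section 2 introduces the rings and their filtrations. Section 3 proves
the theorem. No result from the works cited above is used in the proof.

\section*{Convention}

We fix a prime $p$ and an integer $n \geq 1$. A subscript $j$ on a scheme, a
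formal scheme or a morphism indicates reduction modulo $p^j$. Modules are
sheaves of left modules, with no assumption of quasi-coherence, flatness or
finiteness. We use multi-index notation. Numbers of statements in
\cite{shiho} refer to the arXiv version of June 2012.

\section{Integrable $p$-connections and their inverse images}

We begin with the objects that appear in the theorem, following
\cite[\S 1]{shiho}.

\begin{definition}\label{def}
Let $Y \lra T$ be a smooth morphism of $\Z/p^n\Z$-schemes and let
$m \in \{0,1\}$. A $p^m$-connection on an $\cO_Y$-module $\cE$ is an additive map
$\nabla: \cE \lra \cE \otimes \Omega^1_{Y/T}$ with
$\nabla(fe) = f\nabla(e) + p^m e \otimes df$. In \'etale coordinates
$t_1,\dots,t_d$, write $\nabla(e) = \sum_i \nabla_i(e) \otimes dt_i$.
Then $\nabla$ is integrable if the $\nabla_i$ commute. An integrable $\nabla$
is quasi-nilpotent if moreover each germ $e$ of $\cE$ satisfies
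$\nabla_1^{b_1}\cdots\nabla_d^{b_d}(e) = 0$ for all $b \in \N^d$ with $|b|$ large.
\end{definition}

These conditions are local and independent of the coordinates (for
quasi-nilpotence, see Remark \ref{indep}). We write $\MIC^{(m)}(Y)$ for the
category of modules with integrable $p^m$-connection, and $\MIC^{(m)}(Y)^{\qn}$
for the full subcategory of quasi-nilpotent objects. The superscript is
omitted when $m=0$.

\begin{hypothesis}\label{hyp}
$S_{n+1}$ is a scheme flat over $\Z/p^{n+1}\Z$, and $X_{n+1}$, $X^{(1)}_{n+1}$ are
smooth $S_{n+1}$-schemes such that $X_1^{(1)}$ is the base change of $X_1$ by the
Frobenius of $S_1$. We are given an $S_{n+1}$-morphism
$F_{n+1}: X_{n+1} \lra X_{n+1}^{(1)}$ which lifts the relative Frobenius of
$X_1$ over $S_1$.
\end{hypothesis}

This is the hypothesis $\mathbf{Hyp}(n+1,n+1,n+1)$ of \cite{shiho}, and we
assume it from now on. All the schemes $X_j$, $X_j^{(1)}$ have the same
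underlying space, on which we consider the sheaves
$$ A := \cO_{X_n}, \qquad A' := \cO_{X_n^{(1)}}, \qquad
A_1 := A/pA, \qquad A'_1 := A'/pA'. $$
We regard $A$ as an $A'$-algebra by $F_n$. Both are flat over $\Z/p^n\Z$.
The differential of $F_{n+1}$ vanishes modulo $p$, so dividing it by $p$ gives
an $A'$-linear map $\zeta: \Omega^1_{X_n^{(1)}/S_n} \lra \Omega^1_{X_n/S_n}$.
The level raising inverse image functor
$$ F_{n+1}^*: \MIC^{(1)}(X_n^{(1)}) \lra \MIC(X_n) $$
sends $(\cE,\theta)$ to $A \otimes_{A'} \cE$ with the connection
$f \otimes e \mapsto (1 \otimes e) \otimes df + f\,(\mathrm{id} \otimes \zeta)(\theta(e))$.

Locally we can choose coordinates $t_1,\dots,t_d$ of $X_{n+1}$, and coordinates
$t'_1,\dots,t'_d$ of $X_{n+1}^{(1)}$ lifting $1 \otimes t_1,\dots,1 \otimes t_d$,
with $F_{n+1}^*(t'_j) = t_j^p + pu_j$ for some functions $u_j$. We call an open
set with such a choice a \emph{chart}. Let $\pa_i$ and $\pa'_j$ be the
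derivations of $A$ and $A'$ dual to the coordinates. Then
$\zeta(dt'_j) = \sum_i z_{ij}\,dt_i$ with
$z_{ij} = \delta_{ij}t_i^{p-1} + \pa_i(u_j)$, and the connection on
$A \otimes_{A'} \cE$ is
\begin{equation}\label{formula}
\nabla_i(f \otimes e) = \pa_i(f) \otimes e + \sum_j fz_{ij} \otimes \theta_j(e).
\end{equation}
It is well defined because $\pa_i(g) = p\sum_j z_{ij}\pa'_j(g)$ in $A$ for
$g \in A'$. It is integrable because the $\theta_j$ commute and
$\pa_i(z_{kj}) = \pa_k(z_{ij})$.

We shall use two standard facts about a chart. Put $I := \{0,\dots,p-1\}^d$.
First,
\begin{equation}\label{free}
A = \bigoplus_{a \in I} t^aA' \quad \text{is a free $A'$-module with basis $(t^a)_{a \in I}$.}
\end{equation}
Modulo $p$, this follows from the case of affine space by \'etale base change.
Flatness over $\Z/p^n\Z$ then shows that $(A')^I \lra A$ is bijective on each
graded piece of the $p$-adic filtration, hence bijective.
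Second, $\pa_i$ is $A'_1$-linear on $A_1$, and $\pa_i^p$ is zero on $A_1$ since it
is a derivation which kills the coordinates. As $(p-1)! \equiv -1$ modulo $p$,
it follows that
\begin{equation}\label{wilson}
\pa_i^{p-1}(z_{ij}) = -\delta_{ij} \quad \text{in $A_1$.}
\end{equation}

\section{A filtration on rings of differential operators}

The aim of this section is to express quasi-nilpotence by means of a
filtration by two-sided ideals.

Let $\cC$ be a sheaf of $\Z/p^n\Z$-algebras, and let $y_1,\dots,y_d$ be commuting
global sections of $\cC$ which are central modulo $p$. We put
$$ \Fil^k\cC := \sum_{2s+|b| \geq k} \cC\,p^sy^b
\qquad (k, s \in \N, \ b \in \N^d). $$
Since $y_ic \in cy_i + p\,\cC$ for $c \in \cC$, we have
$y_i\Fil^k \subseteq \Fil^{k+1}$. Clearly $p\,\Fil^k \subseteq \Fil^{k+2}$.
Hence $\Fil^l \cdot \Fil^k \subseteq \Fil^{k+l}$, and in particular the $\Fil^k$
are two-sided ideals. By construction, $\gr^k\cC := \Fil^k/\Fil^{k+1}$ is
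generated as a left $\gr^0\cC$-module by the classes of the monomials
\begin{equation}\label{monomials}
p^sy^b \qquad (2s+|b| = k, \ s<n).
\end{equation}

\begin{definition}
A $\cC$-module is discrete if each of its germs is killed by some $\Fil^k\cC$.
\end{definition}

As $p^n=0$, it is the same to ask that each germ be killed by $y^b$ for all $b$
with $|b|$ large.

\begin{lemma}\label{discrete}
Let $\rho: \cC \lra \cC'$ be a homomorphism between two sheaves of algebras
filtered as above. Assume that $\rho(\Fil^k\cC) \subseteq \Fil^k\cC'$ and that
$\gr^k\rho$ is bijective for all $k$. Then restriction of scalars is an
equivalence from discrete $\cC'$-modules to discrete $\cC$-modules.
\end{lemma}

\begin{proof}
By induction on $k$, $\rho$ induces isomorphisms $\cC/\Fil^k \cong \cC'/\Fil^k$.
For a $\cC$-module $\cM$, let $\cM[k]$ be the subsheaf killed by $\Fil^k\cC$.
It is a submodule, since $\Fil^k\cC$ is two-sided, and it is functorial in $\cM$.
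Its formation commutes with stalks, since finitely many monomials generate
$\Fil^k\cC$ as a left ideal. So $\cM$ is discrete exactly when
$\cM = \bigcup_k \cM[k]$. In that case the $\cM[k]$ are compatible modules over
the rings $\cC/\Fil^k = \cC'/\Fil^k$, which makes $\cM$ a discrete $\cC'$-module.
This construction is inverse to restriction of scalars.
\end{proof}

Now we work on a chart. Let
$$ \cD := \bigoplus_{b \in \N^d} A\,\nabla^b, \qquad
\cD' := \bigoplus_{b \in \N^d} A'\,\theta^b $$
be the sheaves of skew polynomial rings in commuting variables $\nabla_i$,
respectively $\theta_i$, with the relations
$$ [\nabla_i,f] = \pa_i(f) \quad (f \in A), \qquad
[\theta_i,g] = p\,\pa'_i(g) \quad (g \in A'). $$
The ring $\cD'/p = A'_1[\theta_1,\dots,\theta_d]$ is commutative. In $\cD/p$ we
have $[\nabla_i^p,f] = \ad(\nabla_i)^p(f) = \pa_i^p(f) = 0$, so $\nabla_i^p$ is
central. We may therefore filter $\cD$ using $y_i = \nabla_i^p$, and $\cD'$ using
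$y_i = \theta_i$. Definition \ref{def} then says that, on the chart,
\begin{equation}\label{dictionary}
\begin{aligned}
\MIC(X_n)^{\qn} &= (\text{discrete $\cD$-modules}), \\
\MIC^{(1)}(X_n^{(1)})^{\qn} &= (\text{discrete $\cD'$-modules}).
\end{aligned}
\end{equation}

\begin{lemma}\label{weight0}
The action of $\cD$ on $A_1$, in which $\nabla_i$ acts as $\pa_i$, induces an
isomorphism $\gr^0\cD \cong \End_{A'_1}(A_1)$.
\end{lemma}

\begin{proof}
The action kills $p$ and the $\nabla_i^p$, so it factors through $\gr^0\cD$.
This ring is generated as a left $A_1$-module by the $\nabla^a$ $(a \in I)$.
It is thus enough to see that the $\pa^a$ $(a \in I)$ form a basis of the left
$A_1$-module $\End_{A'_1}(A_1)$. By \eqref{free}, evaluation at the $t^c$
$(c \in I)$ identifies this module with $A_1^I$. The matrix
$(\pa^a(t^c))_{a,c \in I}$ is invertible, because its entries vanish unless
$a \leq c$ componentwise and its diagonal entries $a!$ are units.
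\end{proof}

\begin{remark}\label{indep}
The rings $\cD$ and $\cD'$ do not depend on the coordinates: they are the
enveloping algebras of the tangent sheaf with its bracket and its action on
functions multiplied by $1$ and by $p$, respectively. Whatever the
coordinates, $J := \Fil^1$ is the annihilator of the module $A_1$, respectively
$A'_1 = \gr^0\cD'$ (for $\cD$ this is Lemma \ref{weight0}). Since
$\Fil^{2k} \subseteq J^k \subseteq \Fil^k$, a module is quasi-nilpotent if and
only if each germ is killed by a power of $J$. So quasi-nilpotence does not
depend on the coordinates.
\end{remark}

\section{Frobenius descent by matrix algebras}

We can now state and prove the theorem.

\begin{theorem}\label{main}
Under Hypothesis \ref{hyp}, the functor $F_{n+1}^*$ preserves quasi-nilpotence
and induces an equivalence of categories
$$ \MIC^{(1)}(X_n^{(1)})^{\qn} \lra \MIC(X_n)^{\qn}. $$
\end{theorem}

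Shiho's statement for formal schemes follows at once.

\begin{corollary}[{\cite[Theorem 3.1]{shiho}}]\label{formal}
Let $S$ be a $p$-adic formal scheme flat over $\Z_p$, and let
$F: X \lra X^{(1)}$ be a morphism of smooth $p$-adic formal $S$-schemes which
lifts the relative Frobenius of $X_1$ over $S_1$. Then the level raising
inverse image functor
$$ F^*: \MIC^{(1)}(X^{(1)})^{\qn} \lra \MIC(X)^{\qn} $$
is an equivalence of categories.
\end{corollary}

\begin{proof}
By definition \cite[Definition 1.8(2)]{shiho}, the two categories are the
increasing unions over $n$ of their full subcategories
$\MIC^{(1)}(X_n^{(1)})^{\qn}$ and $\MIC(X_n)^{\qn}$ of objects killed by $p^n$.
The functor $F^*$ is defined by means of $p^{-1}dF$, so on the $n$-th
subcategory it is $F_{n+1}^*$. Apply Theorem \ref{main} for each $n$.
\end{proof}

The proof of Theorem \ref{main} needs two more lemmas, both on a chart.
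Let $\cB := \Mat_I(\cD')$ be the algebra of $I \times I$ matrices over $\cD'$.
We filter it by taking for $y_i$ the scalar matrix $\theta_i$. For a
$\cD'$-module $\cE$, \eqref{free} identifies
$F_{n+1}^*\cE = \bigoplus_{a \in I} t^a \otimes \cE$ with the $\cB$-module $\cE^I$
of column vectors.

\begin{lemma}\label{rho}
There is a ring homomorphism $\rho: \cD \lra \cB$ such that, for every
$\cD'$-module $\cE$, the ring $\cD$ acts on $F_{n+1}^*\cE = \cE^I$ through $\rho$.
Under the identification $\cB/p = \End_{A'_1}(A_1)[\theta_1,\dots,\theta_d]$,
it satisfies
\begin{equation}\label{modp}
\rho(f) \equiv f \quad (f \in A), \qquad
\rho(\nabla_i) \equiv \pa_i + \sum_j z_{ij}\theta_j \pmod p.
\end{equation}
\end{lemma}

\begin{proof}
Right multiplications are endomorphisms of the left $\cD'$-module $\cD'$.
By functoriality, they commute with the action of $\cD$ on
$F_{n+1}^*\cD' = (\cD')^I$. So $\cD$ acts there by matrices, and this defines
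$\rho$. For a local section $e$ of $\cE$, functoriality for the map
$\cD' \lra \cE$, $x \mapsto xe$, shows that the same matrices give the action on
the sections $t^a \otimes e$. Finally, \eqref{modp} is formula \eqref{formula}
for $\cE = A'_1[\theta_1,\dots,\theta_d]$.
\end{proof}

\begin{lemma}\label{weight1}
We have $\rho(\nabla_i^p) \equiv -\theta_i$ modulo $\Fil^2\cB$.
\end{lemma}

\begin{proof}
We calculate in
$\cB/\Fil^2 = \End_{A'_1}(A_1)[\theta_1,\dots,\theta_d]/(\theta_1,\dots,\theta_d)^2$.
Put $v := \sum_j z_{ij}\theta_j$. Any product with two factors $v$ is zero, and
$\pa_i^p = 0$. So \eqref{modp} gives
$$ \rho(\nabla_i^p) = (\pa_i + v)^p = \sum_{r=0}^{p-1} \pa_i^r\,v\,\pa_i^{p-1-r}. $$
The identity $\sum_{r=0}^{p-1} L^rR^{p-1-r} = (L-R)^{p-1}$ holds in $\F_p[L,R]$.
Taking for $L$ and $R$ left and right multiplication by $\pa_i$, we obtain
$$ \rho(\nabla_i^p) = \ad(\pa_i)^{p-1}(v) = \sum_j \pa_i^{p-1}(z_{ij})\,\theta_j
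= -\theta_i, $$
where the last equality is \eqref{wilson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Objects and morphisms of both categories glue in the Zariski topology, and
$F_{n+1}^*$ commutes with restriction to open sets. Every open subset of a
chart is a chart, so it suffices to prove the theorem on a chart.

By Lemma \ref{weight1} and the multiplicativity of the filtration,
\begin{equation}\label{leading}
\rho(p^s\nabla^{pb}) \equiv (-1)^{|b|}p^s\theta^b \pmod{\Fil^{2s+|b|+1}\cB}.
\end{equation}
In particular $\rho(\Fil^k\cD) \subseteq \Fil^k\cB$. We claim that $\gr^k\rho$ is
bijective for all $k$. For $k=0$ this is Lemma \ref{weight0}, in view of
\eqref{modp}. For general $k$, the decomposition
$\cB = \bigoplus_b \Mat_I(A')\,\theta^b$ gives
$$ \gr^k\cB = \bigoplus_{2s+|b|=k} \Mat_I(p^sA'/p^{s+1}A')\,\theta^b. $$
As $A'$ is flat over $\Z/p^n\Z$, this is a free left module over
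$\gr^0\cB = \Mat_I(A'_1)$, with basis the $p^s\theta^b$ such that $2s+|b|=k$ and
$s<n$. By \eqref{leading}, $\gr^k\rho$ takes the generating family
\eqref{monomials} of $\gr^k\cD$ to this basis, up to signs. It is also
semilinear over the isomorphism $\gr^0\rho$. Hence it is bijective, as claimed.

By \eqref{dictionary} and Lemma \ref{rho}, the restriction of $F_{n+1}^*$ to
quasi-nilpotent objects is the composite
$$ (\text{discrete $\cD'$-modules}) \lra (\text{discrete $\cB$-modules})
\lra (\text{discrete $\cD$-modules}) $$
of $\cE \mapsto \cE^I$ and restriction of scalars along $\rho$.
The functor $\cE \mapsto \cE^I$ is the usual equivalence between modules over a
ring and modules over its matrix algebra; a quasi-inverse takes the image of a
diagonal matrix unit. Since $y_i$ acts on $\cE^I$ as $\theta_i$ in each
component, $\cE^I$ is discrete if and only if $\cE$ is. So the first arrow is an
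equivalence. The second is an equivalence by the claim and
Lemma \ref{discrete}.
\end{proof}

\begin{remark}
The proof shows that, on a chart, $\rho$ induces an isomorphism
$$ \varprojlim_k \cD/\Fil^k \;\cong\; \Mat_{p^d}\bigl(\varprojlim_k \cD'/\Fil^k\bigr). $$
If $\epsilon$ is the idempotent of the left hand side which corresponds to the
matrix unit in position $(0,0)$, then $\cM \mapsto \epsilon\cM$ is a
quasi-inverse of $F_{n+1}^*$. For $n=1$, a $p$-connection is a Higgs field, and
Theorem \ref{main} is the local correspondence of \cite[2.11]{ov}, up to the
sign explained in \cite[Remark 1.12]{shiho}. It is obtained here without the
formal lift of the base which is needed in \cite[Remark 3.8]{shiho}.
\end{remark}

\end{document}
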